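\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheoremstyle{numberfirst}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
{\thmnumber{#2}. \thmname{#1}}
\theoremstyle{numberfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}[1]{\varrho(#1)}
\newcommand{\cl}[2][X]{\mathrm{cl}_{#1}(#2)}
\newcommand{\cs}{{}^\omega2}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\baire}[1]{{}^\omega{#1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\inv}{^{\leftarrow}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\title{Remote Points Determine the Absolute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\R{X}$ be the space of remote points of $X$. We show that if $X$ and $Y$ are metrizable and $X$ has no isolated points, then $\R{X}$ and $\R{Y}$ are homeomorphic if and only if $X$ and $Y$ become coabsolute after a compact summand is added to each. The same holds for any two separable metrizable spaces. It holds for all metrizable spaces if and only if $\omega^\ast$ and $\omega_1^\ast$ are not homeomorphic. We also answer, in ZFC, the questions of Hern\'andez-Guti\'errez, Hru\v s\'ak and Tamariz-Mascar\'ua about the remote points of completely metrizable spaces, the rationals, the irrationals and Bernstein sets.
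\end{abstract}

\maketitle

\section{Introduction}

A point of the \v Cech-Stone remainder $X^\ast=\beta X-X$ of a Tychonoff space $X$ is \emph{remote} if it lies in the closure of no nowhere dense subset of $X$. The remote points form a subspace $\R{X}$ of $X^\ast$. Our subject is how much of a metrizable space $X$ can be recovered from the topology of $\R{X}$.

The first result in this direction is due to Woods. A space without isolated points is called \emph{crowded}, and cardinals carry the discrete topology.

\begin{thm}\cite{woods}\label{thmwoods}
If a crowded metrizable space $X$ of weight $\kappa$ is locally compact but not compact, then $\R{X}$ and $\R{\kappa\times\cs}$ are homeomorphic.
\end{thm}

Gates \cite{gates} treated the crowded separable metrizable spaces in which local compactness fails only on a compact set, and van Douwen \cite[Theorem 16.2]{vd} distinguished $\R{\Q}$ from $\R{\baire\omega}$. The problem was then taken up by Hern\'andez-Guti\'errez, Hru\v s\'ak and Tamariz-Mascar\'ua, whose main results are the following. A space has \emph{uniform cellularity} $\kappa$ if all its non-empty open subsets have cellularity $\kappa$.

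\begin{thm}\cite[Theorem 5.4 and Corollary 6.4]{hht}\label{thmhht}
Let $X$ be a non-empty, nowhere locally compact metrizable space.
\begin{itemize}
\item[$(a)$] If $X$ is completely metrizable and $\kappa>\omega$, then $\R{X}$ and $\R{\baire\kappa}$ are homeomorphic exactly when $X$ has uniform cellularity $\kappa$.
\item[$(b)$] If $X$ is $\sigma$-compact, then $\R{X}$ and $\R{\Q}$ are homeomorphic.
\end{itemize}
\end{thm}

Their general problem \cite[Question 1.4]{hht} is to describe, for a given metrizable $X$, the metrizable spaces $Y$ with $\R{Y}$ homeomorphic to $\R{X}$. They left open these instances of it.

\begin{ques}\cite[Questions 1.5, 5.6, 6.10 and 6.11]{hht}\label{questions}
Let $X$ and $Y$ be metrizable.
\begin{itemize}
\item[$(a)$] When is $\R{Y}$ homeomorphic to $\R{\Q}$, and when to $\R{\baire\omega}$?
\item[$(b)$] Does a homeomorphism between $\R{X}$ and $\R{Y}$ carry complete metrizability from $X$ to $Y$?
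\item[$(c)$] Does a homeomorphism between $\R{Y}$ and $\R{\Q}$ force $Y$ to be $\sigma$-compact?
\item[$(d)$] Can two Bernstein sets have non-homeomorphic spaces of remote points?
\end{itemize}
\end{ques}

We know of no later work on these questions. The space $\R{X}$ appears again in a recent paper of Bardyla and \v Supina \cite[Theorem 1.8]{bs}, who embed it in a Stone space and show that it is $\omega$-bounded when $X$ is locally compact and $\sigma$-compact.

There are two known ways of changing a metrizable space without changing its remote points: passing to a coabsolute space, and adding a compact summand. Our main result says that there are no others. Let $K=(\omega+1)\oplus\cs$, where $\omega+1$ is the convergent sequence.

\begin{thm}\label{main}
Let $X$ and $Y$ be metrizable spaces and assume at least one of the following:
\begin{itemize}
\item[$(a)$] $X$ is crowded,
\item[$(b)$] both $X$ and $Y$ have countably many isolated points,
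\item[$(c)$] $\omega^\ast$ is not homeomorphic to $\omega_1^\ast$.
\end{itemize}
Then $\R{X}$ is homeomorphic to $\R{Y}$ if and only if $X\oplus K$ and $Y\oplus K$ are coabsolute.
\end{thm}

By $(a)$, the general problem is solved in ZFC for every crowded $X$, with no assumption on completeness, local compactness or weight. Condition $(b)$ covers all pairs of separable spaces. Condition $(c)$ holds, for example, if $2^\omega<2^{\omega_1}$. Whether it is provable in ZFC is the Katowice problem, see \cite{cdhv}. We do not settle that problem, and it cannot be avoided: if $(c)$ fails, then the conclusion of Theorem \ref{main} fails for the discrete spaces $\omega$ and $\omega_1$.

Section \ref{tools} collects the results we quote. In Section \ref{nonlc} we construct from $\R{X}$ a perfect preimage of the set of points where $X$ is not locally compact. This settles the nowhere locally compact case and part $(b)$ of Question \ref{questions}. In Section \ref{lc} we show that the cardinal $\kappa$ in Theorem \ref{thmwoods} is determined by $\R{X}$. The two kinds of information are combined in Section \ref{gluing} to prove Theorem \ref{main}. The rest of Question \ref{questions} is answered in Section \ref{applications}.

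\section{Basic Tools}\label{tools}

All spaces are Tychonoff, maps are continuous, and our general reference is \cite{eng}. For $A\subset\beta X$, the symbol $\overline{A}$ always means closure in $\beta X$. We write $LX$ for the open set of points of $X$ that have a compact neighborhood, and $RX=X-LX$. A sequence \emph{clusters} in a space if it has a cluster point there.

A closed surjection is \emph{irreducible} if it maps no proper closed subset onto the range. The \emph{absolute} $EX$ is the unique extremally disconnected space that admits a perfect irreducible map onto $X$, and spaces with homeomorphic absolutes are \emph{coabsolute}; see \cite[Chapter 6]{pw}. A space is coabsolute with each of its perfect irreducible images, and $E(X\oplus Y)=EX\oplus EY$. It follows that if $H$ is regular closed in $X$, then $EH$ is homeomorphic to a clopen subset of $EX$.

\begin{propo}\label{known}
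Let $X$ be a metrizable space.
\begin{itemize}
\item[$(a)$] (\cite{cs}, \cite{vd}; see \cite[Proposition 2.1]{hht}) If $X$ is not compact, then $\R{X}\neq\emptyset$.
\item[$(b)$] (\cite[Theorem 2.4]{gates}) If $f:Z\to X$ is irreducible, then $\beta f$ maps $\R{Z}$ homeomorphically onto $\R{X}$. Hence coabsolute metrizable spaces have homeomorphic spaces of remote points.
\item[$(c)$] (\cite[Proposition 2.6]{hht}) If $H\subset X$ is regular closed and $\beta H$ is identified with $\overline H$, then $\R{H}=\R{X}\cap\overline{H}$, and this set is clopen in $\R{X}$.
\item[$(d)$] (\cite[proof of Proposition 4.1]{hht}, based on a theorem of Morita) $X$ is a perfect irreducible image of a subspace of some $\baire\kappa$.
\end{itemize}
\end{propo}

Call a space \emph{ultrametrizable} if it embeds in some $\baire\kappa$. In such a space $X$, every open cover is refined by a clopen partition, and the closures of the clopen sets form a clopen base of $\beta X$. The following consequences of Proposition \ref{known} will be used without mention. For clopen $U,V\subset X$ we have $\R{U\cap V}=\R{U}\cap\R{V}$, and $\R{U}$ is empty exactly when $U$ is compact. If $F\subset G\subset\R{X}$ with $F$ compact and $G$ open in $\R{X}$, then $F\subset\R{U}\subset G$ for some clopen $U\subset X$.

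\begin{lemma}\label{locfin}
Let $\{U_i:i\in I\}$ be a locally finite family of clopen subsets of an ultrametrizable space $X$, and let $p_i\in\R{U_i}$. Then $\overline{\{p_i:i\in I\}}\subset\R{X}$.
\end{lemma}
\begin{proof}
Let $N\subset X$ be nowhere dense or a singleton. Choose clopen sets $V_i\subset U_i-N$ with $p_i\in\overline{V_i}$. Their union $V$ is clopen and misses $N$. So $\overline V$ contains every $p_i$ and misses $\overline N$.
\end{proof}

The next lemma is a form of the Cantor-Bernstein theorem of Sikorski and Tarski for complete Boolean algebras.

\begin{lemma}\label{cb}
If each of two extremally disconnected spaces is homeomorphic to a clopen subset of the other, then they are homeomorphic.
\end{lemma}
\begin{proof}
Let $f:S\to T$ and $g:T\to S$ be embeddings with clopen ranges. The clopen subsets of $S$ form a complete lattice, so the monotone operation $A\mapsto S-g[T-f[A]]$ has a fixed point $A$. Use $f$ on $A$ and $g^{-1}$ on $S-A$.
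\end{proof}

Finally, we quote a theorem of Balcar and Frankiewicz.

\begin{thm}(\cite{bf}, \cite{fr}; see \cite{cdhv})\label{thmbf}
If $\kappa<\lambda$ are infinite cardinals and $\kappa^\ast$ is homeomorphic to $\lambda^\ast$, then $\kappa=\omega$ and $\lambda=\omega_1$.
\end{thm}

\section{Points without Compact Neighborhoods}\label{nonlc}

For a metrizable space $X$, let
$$TX=\beta\R{X}-\upsilon\R{X}.$$
In other words, $TX$ is the union of the zero sets of $\beta\R{X}$ that miss $\R{X}$. This space depends only on the topology of $\R{X}$. Let $\pi_X:\beta\R{X}\to\beta X$ extend the inclusion of $\R{X}$ in $\beta X$.

It is known that every non-empty $G_\delta$ subset of $\beta X$ that misses $X$ contains a remote point. This was used in \cite[Proposition 6.8]{hht} to transfer Baire category properties. We prove a version of that fact for $\beta\R{X}$.

\begin{thm}\label{recover}
Let $X$ be metrizable. Then $TX=\pi_X\inv[X]$, and $\pi_X$ restricts to a perfect map of $TX$ onto $RX$. If $X$ is nowhere locally compact, this map is irreducible.
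\end{thm}
\begin{proof}
Let $f:Z\to X$ be perfect and irreducible with $Z$ ultrametrizable. If we identify $\R{Z}$ with $\R{X}$, then $\pi_X=\beta f\circ\pi_Z$, and $\beta f\inv[X]=Z$. So for the first assertion we may assume that $X$ is ultrametrizable.

Every $x\in X$ has countable character in $\beta X$. Hence $\pi_X\inv(x)$ is a zero set that misses $\R{X}$, which gives $\pi_X\inv[X]\subset TX$.

Conversely, suppose that $q=\pi_X(z)\in X^\ast$ and let $g:\beta\R{X}\to[0,1]$ vanish at $z$. We must find a zero of $g$ in $\R{X}$. Put $W_n=\{p\in\R{X}:g(p)<2^{-n}\}$, so that $q\in\overline{W_n}$ for all $n<\omega$. Fix a clopen partition $\Pa$ of $X$ such that $q\notin\overline P$ for all $P\in\Pa$.

We recursively choose non-compact clopen sets $U_n\subset X$ and sets $P_{n,k}\in\Pa$, for $k<\omega$, such that
$$\R{U_n}\subset W_n,\qquad U_n\subset\bigcup_{k<\omega}P_{n,k},\qquad U_n\cap Q_n=\emptyset,$$
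where $Q_n=\bigcup\{P_{m,k}:m,k<n\}$. At stage $n$, the open set $W_n-\overline{Q_n}$ is non-empty because $q\notin\overline{Q_n}$. So it contains $\R{O}$ for some non-compact clopen $O\subset X-Q_n$. Let the sets $P_{n,k}$ cover a countably infinite closed discrete subset of $O$, and put $U_n=O\cap\bigcup_kP_{n,k}$.

Each member of $\Pa$ meets only finitely many $U_n$. Pick $p_n\in\R{U_n}$. By Lemma \ref{locfin}, the sequence $(p_n)$ has a cluster point in $\R{X}$, and $g$ vanishes there. Thus $TX=\pi_X\inv[X]$.

Now let $X$ be any metrizable space. Since $TX$ is a full preimage, $\pi_X$ maps it perfectly onto $X\cap\overline{\R{X}}$. This set misses $LX$, which is open in $\beta X$. It contains $RX$ by Proposition \ref{known}$(a)$ and $(c)$, because no regular closed neighborhood of a point of $RX$ is compact.

Finally, assume $RX=X$. Then $\beta X$ is a compactification of $\R{X}$, so $\pi_X\inv(p)=\{p\}$ for $p\in\R{X}$. If $G\subset\beta\R{X}$ is open and non-empty, the open set $\beta X-\pi_X[\beta\R{X}-G]$ is therefore non-empty, and so it meets $X$. Hence $G$ contains the whole fiber over some point of $X$. This proves irreducibility.
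\end{proof}

A space $S$ is pseudocompact exactly when $\beta S=\upsilon S$. So the next two statements are immediate.

\begin{coro}\label{pseudo}
A metrizable space $X$ is locally compact if and only if $\R{X}$ is pseudocompact.
\end{coro}

\begin{coro}\label{nowhere}
Two nowhere locally compact metrizable spaces have homeomorphic spaces of remote points if and only if they are coabsolute.
\end{coro}

We can also answer Question \ref{questions}$(b)$, with no restriction on isolated points.

\begin{coro}\label{complete}
Let $X$ and $Y$ be metrizable with $\R{X}$ homeomorphic to $\R{Y}$. If $X$ is completely metrizable, then so is $Y$.
\end{coro}
\begin{proof}
The spaces $RX$ and $RY$ are perfect images of one space. \v Cech-completeness passes to closed subspaces, perfect images and perfect preimages \cite[Section 3.9]{eng}, so $RY$ is completely metrizable. So is the locally compact space $LY$. Hence $Y$ is a union of two $G_\delta$ subsets of its completion.
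\end{proof}

To deal with arbitrary metrizable spaces, we refine the splitting used in \cite{gates} and \cite[Section 4]{hht}.

\begin{defi}
A metrizable space $X$ has \emph{type $0$} if its isolated points are dense, \emph{type $1$} if it is crowded and $LX$ is dense, and \emph{type $2$} if $LX=\emptyset$. For any metrizable $X$, let $X_0$ be the closure in $X$ of the set of isolated points, and let
$$X_1=\cl{LX-X_0},\qquad X_2=\cl{X-\cl{LX}}.$$
\end{defi}

The space $X_i$ has type $i$, and the natural map $X_0\oplus X_1\oplus X_2\to X$ is perfect and irreducible. A perfect irreducible map $f:Z\to X$ induces a bijection between the isolated points, satisfies $f\inv[LX]=LZ$, and pulls dense sets back to dense sets. So Proposition \ref{known}$(d)$ replaces a space of type $i$ by a coabsolute ultrametrizable space of type $i$ with the same number of isolated points.

\begin{lemma}\label{types}
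If $X$ and $Y$ are metrizable and $\R{X}$ is homeomorphic to $\R{Y}$, then $\R{X_i}$ is homeomorphic to $\R{Y_i}$ for each $i<3$.
\end{lemma}
\begin{proof}
Let $Z$ be ultrametrizable. If $Z$ has type $0$, its non-isolated points form a nowhere dense set. So each remote point lies in a compact set $\R{A}=A^\ast$ with $A$ clopen and discrete. If $Z$ has type $1$, then $RZ$ is nowhere dense. So each remote point lies in $\R{U}$ for some locally compact clopen $U$, and $\R{U}$ is pseudocompact by Corollary \ref{pseudo}.

Now let $U\subset Z$ be clopen and non-compact. If $Z$ is crowded, an infinite closed discrete subset of $U$ is nowhere dense. Then $\R{U}$ is a proper dense subset of $U^\ast$, so it is not compact. If $Z$ has type $2$, then $\R{U}$ is not even pseudocompact, by Corollary \ref{pseudo}.

Thus, in $\R{X}=\R{X_0}\oplus\R{X_1}\oplus\R{X_2}$, the first summand is the set of points with a compact neighborhood, and the last is the set of points with no pseudocompact clopen neighborhood. The same holds for $Y$.
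\end{proof}

\section{Locally Compact Spaces}\label{lc}

For an infinite cardinal $\kappa$ and $\alpha<\kappa$, put $C_\kappa=\kappa\times\cs$ and $C_\kappa^\alpha=[\alpha,\kappa)\times\cs$. The \emph{support} of a subset of $C_\kappa$ is its projection to $\kappa$. A clopen set with finite support is compact, and one whose support has infinite size $\mu$ is homeomorphic to $C_\mu$.

Call $p\in\R{C_\kappa}$ \emph{uniform} if every clopen $U$ with $p\in\R{U}$ has support of size $\kappa$. For regular $\kappa$ this means that $p\in\R{C_\kappa^\alpha}$ for all $\alpha<\kappa$. Call $G\subset\R{C_\kappa}$ \emph{unbounded} if it meets every $\R{C_\kappa^\alpha}$.

\begin{lemma}\label{unbounded}
Let $\kappa$ be regular and uncountable, and let $G_\xi$, for $\xi<\kappa$, be unbounded open subsets of $\R{C_\kappa}$. There are points $p_\xi\in G_\xi$ such that $\overline{\{p_\xi:\xi<\kappa\}}$ lies in $\R{C_\kappa}$ and contains a uniform point. In particular, every unbounded clopen subset of $\R{C_\kappa}$ contains a uniform point.
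\end{lemma}
\begin{proof}
Recursively choose non-compact clopen sets $U_\xi$ with $\R{U_\xi}\subset G_\xi$, so that the support of $U_\xi$ is countable and lies above all the earlier supports. Pick $p_\xi\in\R{U_\xi}$. By Lemma \ref{locfin}, the closure of these points is a compact subset of $\R{C_\kappa}$. It meets each of the decreasing closed sets $\R{C_\kappa^\alpha}$, so it meets their intersection.
\end{proof}

The next result is the analogue of the Katowice problem for the spaces $\R{C_\kappa}$. The Claim in its proof adapts the argument of \cite{bf} that a homeomorphism between $\omega^\ast$ and $\omega_1^\ast$ yields a dominating family of size $\omega_1$. The contradiction then comes from the non-remote points, which a discrete space does not have.

\begin{propo}\label{katowice}
$\R{C_{\omega_1}}$ is not homeomorphic to a clopen subset of $\R{C_\omega}$.
\end{propo}
\begin{proof}
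Suppose that $h:\R{C_{\omega_1}}\to\R{C_\omega}$ is an embedding with clopen range. Let $\Sigma$ be the closed set of uniform points of $\R{C_{\omega_1}}$.

\step{Claim:} There are $f_\alpha\in\baire\omega$, for $\alpha<\omega_1$, such that each $g\in\baire\omega$ is eventually below some $f_\alpha$.
\medskip

Split $\omega_1$ into uncountable sets $A_n$, for $n<\omega$. By Lemma \ref{unbounded} we can pick $x_n\in\Sigma\cap\R{A_n\times\cs}$. Choose clopen sets $W_n\subset C_\omega^n$ with
$$h(x_n)\in\R{W_n}\subset h[\R{A_n\times\cs}].$$
The sets $\R{W_n}$ are pairwise disjoint, so after subtracting from each $W_n$ its predecessors we may assume that the $W_n$ are pairwise disjoint. Choose clopen $V_n\subset A_n\times\cs$ with $x_n\in\R{V_n}$ and $h[\R{V_n}]\subset\R{W_n}$, and let $V=\bigcup_nV_n$.

By Lemma \ref{locfin}, $F=\overline{\{x_n:n<\omega\}}$ is a compact subset of $\Sigma\cap\R{V}$. So for each $\alpha<\omega_1$ there is a clopen $O_\alpha\subset C_\omega$ with
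$$h[F]\subset\R{O_\alpha}\subset h[\R{V\cap C_{\omega_1}^\alpha}].$$
Since $h(x_n)\in\R{O_\alpha\cap W_n}$, we can choose $f_\alpha(n)$ in the support of $O_\alpha\cap W_n$.

Given $g\in\baire\omega$, consider the clopen sets
$$W=\bigcup_{n<\omega}\bigl(W_n\cap([0,g(n)]\times\cs)\bigr),\qquad G=\R{V}\cap h\inv[\R{W}].$$
Each $W\cap W_n$ is compact, so $G$ misses every $\R{V_n}$. If $U\subset V$ is clopen and $\R{U}\subset G$, then every $U\cap V_n$ is compact, so $U$ has countable support. Hence $G\cap\Sigma=\emptyset$. By Lemma \ref{unbounded}, $G$ misses some $\R{C_{\omega_1}^\alpha}$. Then $\R{O_\alpha}\cap\R{W}=\emptyset$, so $O_\alpha\cap W$ is compact and misses $W_n$ for all large $n$. For these $n$ we have $f_\alpha(n)>g(n)$. The Claim is proved.

\medskip
Next we note that $\Sigma$ is not compact. Fix $c\in\cs$ and let $U$ range over the clopen sets that contain the nowhere dense set $\omega_1\times\{c\}$. The closed sets $\Sigma\cap\R{U}$ have the finite intersection property by Lemma \ref{unbounded}, but their intersection is empty.

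Thus $h[\Sigma]$ is closed in $\R{C_\omega}$ and not compact. Its closure in the compact space $C_\omega^\ast$ must contain a non-remote point. So $\overline{h[\Sigma]}\cap\overline N\neq\emptyset$ for some closed nowhere dense $N\subset C_\omega$. For $f\in\baire\omega$, let
$$N(f)=\{(n,a)\in C_\omega: a|f(n)=b|f(n)\text{ for some }(n,b)\in N\}.$$
These clopen sets form a neighborhood base of $N$, and they decrease as $f$ increases. Using the finite modifications of the functions in the Claim, we get a clopen neighborhood base $\{N_\xi:\xi<\omega_1\}$ of $N$.

Each open set $h\inv[\R{N_\xi}]$ meets $\Sigma$, so it is unbounded. By Lemma \ref{unbounded}, some compact set $L\subset\R{C_\omega}$ meets every $\R{N_\xi}$. But $L$ misses $\overline N$, so by compactness it misses some $\overline{N_\xi}$. This is a contradiction.
\end{proof}

Other cardinals reduce to this case, as they do for discrete spaces in \cite{fr}. We obtain the converse of Theorem \ref{thmwoods}.

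\begin{thm}\label{weight}
Let $\kappa$ and $\lambda$ be infinite cardinals. If $\R{C_\kappa}$ is homeomorphic to a clopen subset of $\R{C_\lambda}$, then $\kappa\leq\lambda$.
\end{thm}
\begin{proof}
Let $\lambda$ be least such that this fails for some $\kappa$. We may take $\kappa=\lambda^+$, and $\lambda>\omega$ by Proposition \ref{katowice}. Let $h$ be the embedding. We have the following.
\begin{itemize}
\item[$(\ast)$] If $U\subset C_\lambda$ is clopen and has support of size less than $\lambda$, then $h\inv[\R{U}]$ contains no uniform point.
\end{itemize}
Indeed, otherwise $\R{U}$ would contain a clopen copy of $\R{C_\kappa}$, contrary to the minimality of $\lambda$.

By $(\ast)$ and Lemma \ref{unbounded}, none of the sets $h\inv[\R{\alpha\times\cs}]$ with $\alpha<\lambda$ is unbounded. As $\kappa=\lambda^+$, a single $\R{C_\kappa^\gamma}$ misses all of them. Take a uniform point $p$ and a clopen $U\subset C_\lambda$ with $h(p)\in\R{U}\subset h[\R{C_\kappa^\gamma}]$. The support of $U$ has finite intersection with each $\alpha<\lambda$, so it is countable. This contradicts $(\ast)$.
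\end{proof}

We will apply Theorem \ref{weight} through the following invariant.

\begin{defi}
A \emph{model} is a space $\kappa\times B$, where $\kappa$ is an infinite cardinal and $B$ is one of $1$, $\omega+1$ and $\cs$. We write $\M(X)$ for the set of models that are homeomorphic to a regular closed subset of $X$.

A pair $(X,Y)$ of ultrametrizable spaces is \emph{admissible} if both have type $1$, or if both have type $0$ and one of conditions $(b)$ and $(c)$ of Theorem \ref{main} holds.
\end{defi}

If $(X,Y)$ is admissible, then so are $(Y,X)$ and every pair $(U,V)$ of clopen subsets $U\subset X$ and $V\subset Y$.

\begin{propo}\label{models}
If $(X,Y)$ is admissible and $\R{X}$ is homeomorphic to a clopen subset of $\R{Y}$, then $\M(X)\subset\M(Y)$.
\end{propo}
\begin{proof}
Let $M=\kappa\times B\in\M(X)$. By Proposition \ref{known}$(c)$, there is a homeomorphism $h$ of $\R{M}$ onto a clopen set $W\subset\R{Y}$.

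Suppose first that the spaces have type $1$, so that $M=C_\kappa$. There is a uniform point $p\in\R{M}$ even if $\kappa$ is singular. To see this, split $\kappa$ into $\kappa$ infinite sets $A_\xi$, pick a point in each $\R{A_\xi\times\cs}$, and take a complete accumulation point of the chosen points. It is remote by Lemma \ref{locfin}. Now choose a clopen subset $V$ of $Y$ with $V\subset LY$ and $h(p)\in\R{V}$. Then $V$ is a sum of Cantor sets, so it is homeomorphic to some $C_\lambda$. Since $p$ is uniform, $\R{V}$ contains a clopen copy of $\R{C_\kappa}$. Theorem \ref{weight} gives $\kappa\leq\lambda$, so $M\in\M(Y)$.

Suppose now that the spaces have type $0$, so that $B$ is $1$ or $\omega+1$. By the proof of Lemma \ref{types}, the compact open subsets of $\R{M}$ and of $\R{Y}$ are exactly the sets $A^\ast$ with $A$ clopen and discrete. Moreover, if $A\subset M$ and $D\subset Y$ are infinite clopen discrete sets with $h[A^\ast]=D^\ast$, then $|A|=|D|$. Under condition $(b)$ this holds because both sets are countable, and under condition $(c)$ it holds by Theorem \ref{thmbf}. If $B=1$, we finish by taking $A=M$.

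Let $B=\omega+1$. By Corollary \ref{pseudo}, $W$ is pseudocompact. Each point of $Y$ is a zero set of $\beta Y$ that misses $W$, so $\overline W\cap Y=\emptyset$. Hence $Y$ has a clopen partition $\Pa$ with $\R{P}\cap W=\emptyset$ for all $P\in\Pa$. Let $\Pa'$ be the set of non-discrete members of $\Pa$, and let $D_0=Y-\bigcup\Pa'$. The set $D_0$ is clopen and discrete, so $h\inv[D_0^\ast]=A_0^\ast$ for some clopen discrete $A_0\subset M$.

The set $A_0$ has finite intersection with each $\{\alpha\}\times B$. Form $A$ by choosing from each $\{\alpha\}\times B$ one isolated point outside $A_0$. Then $h[A^\ast]=D^\ast$, where $D$ is clopen and discrete and $|D|=\kappa$. The set $D$ has finite intersection with $D_0$ and with each member of $\Pa$. Therefore $|\Pa'|\geq\kappa$. Each member of $\Pa'$ contains a non-trivial sequence of isolated points together with its limit. Taking one such sequence from each of $\kappa$ members gives a regular closed copy of $M$ in $Y$.
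\end{proof}

\section{Recovering the Absolute}\label{gluing}

It remains to treat spaces of types $0$ and $1$. We will cut $LX$ into locally compact pieces and place them in $Y$, using Theorem \ref{recover} to decide where each piece goes and Proposition \ref{models} to see that it fits. The way the pieces are glued is in the spirit of Knaster and Reichbach \cite{kr}.

\begin{defi}
Let $X$ and $Y$ be metrizable. A \emph{transfer} from $X$ to $Y$ is a homeomorphism $\phi$ of a dense open set $D\subset X$ onto an open subset of $Y$, such that a sequence in $D$ clusters in $X$ if and only if its image clusters in $Y$.
\end{defi}

\begin{lemma}\label{transfer}
If there is a transfer from $X$ to $Y$, then $EX$ is homeomorphic to a clopen subset of $EY$.
\end{lemma}
\begin{proof}
Let $\phi$ be a transfer with domain $D$, and let $\Gamma$ be the closure of its graph in $X\times Y$. Suppose that $(x_k,y_k)\in\Gamma$ and that one of the two coordinate sequences converges. Choose $d_k\in D$ with $(d_k,\phi(d_k))$ within distance $2^{-k}$ of $(x_k,y_k)$. The definition of a transfer, applied to $(d_k)$, shows that $(x_k,y_k)$ has a convergent subsequence. So the projections of $\Gamma$ are perfect maps onto $X$ and onto the regular closed set $Z=\cl[Y]{\phi[D]}$.

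Since $\phi$ is a homeomorphism, each point of its graph is a whole fiber of both projections. The graph is dense in $\Gamma$, so both projections are irreducible. Hence $X$ and $Z$ are coabsolute.
\end{proof}

Put $K_0=\omega+1$ and $K_1=\cs$.

\begin{lemma}\label{pieces}
Let $J$ be a locally compact ultrametrizable space of type $i<2$. There is a space $H$, either empty or a sum of at most two models, such that:
\begin{itemize}
\item[$(a)$] there is a transfer from $J$ to $H\oplus K_i$;
\item[$(b)$] if $V$ is metrizable, $\M(J)\subset\M(V)$ and $Q\subset V$ is compact, then $H$ is homeomorphic to a regular closed subset of $V$ that misses $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
A compact set meets only finitely many of the sets $\{\alpha\}\times B$ in a closed copy of a model, and these can be discarded. So in $(b)$ we may ignore $Q$. Partition $J$ into non-empty compact open sets. If $i=1$, they are Cantor sets. In this case take $H=\emptyset$ if $J$ is compact, and $H=J$ otherwise.

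Let $i=0$. We may assume that the partition consists of $\kappa_0$ singletons and $\kappa_1$ infinite sets. Each infinite member has a countably infinite dense set of isolated points, and contains a regular closed copy of $\omega+1$. A sequence clusters in $J$ exactly when it visits one member infinitely often. So enumerating the isolated points of each member gives a transfer from $J$ to $\kappa_0\oplus(\kappa_1\times(\omega+1))$.

Let $H$ have the summand $\kappa_1\times(\omega+1)$ if $\kappa_1$ is infinite, and the discrete summand $\kappa_0$ if $\kappa_0$ is infinite and greater than $\kappa_1$. If $\kappa_1$ is infinite, then $\kappa_0\oplus(\kappa_1\times(\omega+1))$ is homeomorphic to $H$. If $\kappa_1$ is finite, then the part omitted from $H$ is compact, and we map its isolated points injectively into $\omega\subset K_0$. This proves $(a)$.

The summands of $H$ belong to $\M(J)$, so they have regular closed copies in $V$. If both are present, then $\kappa_0>\kappa_1\geq\omega$, and we make the copies disjoint by deleting at most $\kappa_1$ points from the discrete one. This proves $(b)$.
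\end{proof}

\begin{thm}\label{denselc}
Let $(X,Y)$ be an admissible pair of spaces of type $i<2$. If $\R{X}$ is homeomorphic to $\R{Y}$, then $X\oplus K_i$ and $Y\oplus K_i$ are coabsolute.
\end{thm}
\begin{proof}
By symmetry and Lemmas \ref{cb} and \ref{transfer}, it is enough to construct a transfer from $X\oplus K_i$ to $Y\oplus K_i$. Fix metrics on $X$ and $Y$, and a homeomorphism $h:\R{X}\to\R{Y}$.

\step{Step 1: relating $RX$ to $RY$.}
The homeomorphism $\beta h$ maps $TX$ onto $TY$. So by Theorem \ref{recover}, for each $x\in RX$ the set
$$F(x)=(\pi_Y\circ\beta h)[\pi_X\inv(x)]$$
is a non-empty compact subset of $RY$.

For a fixed $B$, the least infinite $\kappa$ with $\kappa\times B\notin\M(U)$ cannot increase when the clopen set $U$ shrinks. Hence $\M(U)$ is the same for all sufficiently small clopen neighborhoods $U$ of $x$. Call this set $\M(x)$. We claim the following.
\begin{itemize}
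\item[(1)] If $x_k\in RX$ and $y_k\in F(x_k)$, then $(x_k)$ clusters in $X$ if and only if $(y_k)$ clusters in $Y$.
\item[(2)] If $x\in RX$ and $V\subset Y$ is a clopen set containing $F(x)$, then $\M(x)\subset\M(V)$.
\end{itemize}

For (1), choose $z_k\in TX$ with $\pi_X(z_k)=x_k$ and $\pi_Y(\beta h(z_k))=y_k$. The two maps involved are perfect maps of $TX$ onto the closed sets $RX$ and $RY$. So each of the two sequences clusters exactly when $(z_k)$ clusters in $TX$.

For (2), note that the open set $(\pi_Y\circ\beta h)\inv[\overline V]$ contains $\pi_X\inv(x)$. As $\pi_X$ is closed, this set contains $\pi_X\inv[\overline U]$ for some clopen neighborhood $U$ of $x$. Then $h[\R{U}]\subset\R{V}$, and Proposition \ref{models} gives $\M(x)\subset\M(U)\subset\M(V)$.

\step{Step 2: cutting $X$ into pieces.}
For $n<\omega$, let $\Pa_n$ be a clopen partition of $X$ into sets of diameter at most $2^{-n}$. Let $S_n$ be the set of pairs $t=(n,P)$ such that $P\in\Pa_n$ and some $x\in P\cap RX$ satisfies $\M(x)=\M(P)$. For such $t$, write $P_t=P$, fix one such point $x_t$, and call $n$ the \emph{level} of $t$. Put $S=\bigcup_nS_n$ and
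$$U_n=\bigcup\{P_t:t\in S\text{ has level at least }n\}.$$

By the definition of $\M(x)$, we have $RX\subset U_n$. Also, every point of $U_n$ is within distance $2^{-n}$ of $RX$. Therefore $\bigcap_nU_n=RX$, and the family $\{P_t:t\in S\}$ is locally finite at each point of $LX$. It follows that each $U_n$ is clopen. Define
$$J_\ast=(X-U_0)\oplus K_i,\qquad J_t=P_t-U_{n+1}\quad(t\in S_n),$$
and give the index $\ast$ level $-1$. These sets are clopen and locally compact, and they partition the dense subset $LX\oplus K_i$ of $X\oplus K_i$. (Some may be empty. If $RX=\emptyset$, then $S=\emptyset$.) A compact summand does not affect $\M$, so
\begin{itemize}
\item[(3)] $\M(J_\ast)\subset\M(X)\subset\M(Y)$, and $\M(J_t)\subset\M(P_t)=\M(x_t)$ for $t\in S$.
\end{itemize}

\step{Step 3: placing the pieces in $Y$.}
Fix $n<\omega$. The points $x_t$ with $t\in S_n$ lie in different members of $\Pa_n$. So by (1), the indexed family $\{F(x_t):t\in S_n\}$ is locally finite in $Y$. Take a clopen partition of $Y$ into sets of diameter at most $2^{-n}$, each of which meets $F(x_t)$ for only finitely many $t\in S_n$. Let $O_t$ be the union of the members that meet $F(x_t)$. Then
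\begin{itemize}
\item[(4)] $\{O_t:t\in S_n\}$ is locally finite, and each point of $O_t$ is within distance $2^{-n}$ of $F(x_t)$.
\end{itemize}

Well-order $S\cup\{\ast\}$ so that lower levels come first. We recursively choose locally compact regular closed sets $H_t\subset Y\oplus K_i$ with pairwise disjoint interiors, such that there is a transfer $\phi_t$ from $J_t$ to $H_t$, and $H_t\subset O_t$ for $t\in S$.

By (3), the space that Lemma \ref{pieces} assigns to $J_\ast$ has a regular closed copy in $Y$. Let $H_\ast$ be this copy together with the summand $K_i$.

Now let $t\in S$, and put $A=Y\cap\bigcup_{s<t}H_s$. Only finitely many levels occur in this union, so it is locally finite by (4). Hence $A$ is closed and locally compact. Since $F(x_t)$ is compact, there is a clopen $V$ such that $F(x_t)\subset V\subset O_t$ and $V\cap A$ is compact. By (2) and (3), $\M(J_t)\subset\M(V)$. So the space that Lemma \ref{pieces} assigns to $J_t$ has a regular closed copy $H\subset V$ that misses $A\cup F(x_t)$.

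We still need a copy of $K_i$. Pick $y\in F(x_t)$. Since $y\in RY$, it is not an interior point of the locally compact closed set $A\cup H$. So $y$ is in the closure of the open set $G=V-(A\cup H)$. If $i=1$, let $L$ be a non-empty compact open subset of $G$. If $i=0$, let $L$ consist of $y$ and a sequence of distinct isolated points of $G$ converging to $y$.

In both cases $H_t=H\cup L$ is a regular closed copy of $H\oplus K_i$, so $\phi_t$ exists. We have $H_t\cap A\subset\{y\}$, and $y$ is not an interior point of $H_t$ because $y\in RY$. So the interior of $H_t$ misses all the earlier sets. This completes the recursion.

\step{Step 4: gluing.}
The interior of $H_t$ is dense and open in $H_t$. So after restricting $\phi_t$, we may assume that its range lies in this interior. Then $\phi=\bigcup_t\phi_t$ is a homeomorphism of a dense open set $D\subset X\oplus K_i$ onto an open subset of $Y\oplus K_i$.

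Let $(d_k)$ be a sequence in $D$, with $d_k\in J_{t_k}$. We must show that $(d_k)$ clusters if and only if $(\phi(d_k))$ does. If one of them clusters, we may pass to a subsequence along which it converges, and then to a further subsequence of one of the three kinds below. So it suffices to consider these.
\begin{itemize}
\item All $t_k$ are equal to one index $t$. The equivalence holds because $\phi_t$ is a transfer and $J_t$ and $H_t$ are closed.
\item The $t_k$ are distinct and have the same level $n$. Then neither sequence clusters, because $\{P_t:t\in S_n\}$ and $\{O_t:t\in S_n\}$ are locally finite.
\item The levels of the $t_k$ tend to infinity. Then the distance from $d_k$ to $x_{t_k}$ tends to $0$. By (4), so does the distance from $\phi(d_k)$ to some $y_k\in F(x_{t_k})$. The equivalence follows from (1).
\end{itemize}
Thus $\phi$ is a transfer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
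Since $\R{X\oplus K}=\R{X}$ and $\R{Y\oplus K}=\R{Y}$, sufficiency follows from Proposition \ref{known}$(b)$.

Conversely, let $\R{X}$ be homeomorphic to $\R{Y}$. By Lemma \ref{types}, $\R{X_i}$ is homeomorphic to $\R{Y_i}$ for $i<3$. If $(a)$ holds, then $X_0=\emptyset$, so $\R{Y_0}=\emptyset$ and $Y_0$ is compact. In that case $Y$ has countably many isolated points. So we may assume $(b)$ or $(c)$.

For $i<2$, replace $X_i$ and $Y_i$ by coabsolute ultrametrizable spaces, as explained before Lemma \ref{types}. The resulting pairs are admissible, so $X_i\oplus K_i$ and $Y_i\oplus K_i$ are coabsolute by Theorem \ref{denselc}. The spaces $X_2$ and $Y_2$ are coabsolute by Corollary \ref{nowhere}. Adding the three parts, we conclude that $X\oplus K$ and $Y\oplus K$ are coabsolute.
\end{proof}

\section{Rationals, Irrationals and Bernstein Sets}\label{applications}

We now remove the side conditions from Theorem \ref{thmhht} and obtain the missing converse. This answers parts $(a)$ and $(c)$ of Question \ref{questions}.

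\begin{thm}\label{rationals}
Let $Y$ be a metrizable space and $\kappa$ an infinite cardinal.
\begin{itemize}
\item[$(a)$] $\R{Y}$ is homeomorphic to $\R{\Q}$ if and only if $Y$ is $\sigma$-compact and non-compact, and $\cl[Y]{LY}$ is compact.
\item[$(b)$] $\R{Y}$ is homeomorphic to $\R{\baire\kappa}$ if and only if $Y$ is completely metrizable and non-compact, $\cl[Y]{LY}$ is compact, and $Y-\cl[Y]{LY}$ has uniform cellularity $\kappa$.
\end{itemize}
\end{thm}
\begin{proof}
Let $X$ be $\Q$ or $\baire\kappa$. By Lemma \ref{types} and Corollary \ref{nowhere}, $\R{Y}$ is homeomorphic to $\R{X}$ if and only if $Y_0\cup Y_1=\cl[Y]{LY}$ is compact and $Y_2$ is coabsolute with $X$.

A non-empty, nowhere locally compact metrizable space is coabsolute with $\Q$ exactly when it is $\sigma$-compact \cite[Theorem 6.2]{hht}. It is coabsolute with $\baire\kappa$ exactly when it is completely metrizable and has uniform cellularity $\kappa$ \cite[Proposition 5.3]{hht}. When $Y$ is the union of $Y_2$ and a compact set, $Y$ is $\sigma$-compact, or completely metrizable, if and only if $Y_2$ is. Finally, $Y_2$ has uniform cellularity $\kappa$ if and only if its dense subset $Y-\cl[Y]{LY}$ does.
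\end{proof}

In particular, the two pairs left undecided at the end of \cite{hht} can be told apart. The space $\R{\baire\omega\times\Q}$ is not homeomorphic to $\R{\Q}$, since $\baire\omega\times\Q$ is not $\sigma$-compact. And if $Y=(\mathbb{R}-\Q)^2\cup\Q^2$, then $\R{Y}$ is not homeomorphic to $\R{\baire\omega}$, since $\Q\times\{0\}$ is closed in $Y$.

A \emph{Bernstein set} is a subset of $\cs$ such that both it and its complement meet every uncountable closed set. The next result answers Question \ref{questions}$(d)$ with the largest possible number of examples.

\begin{thm}
There are $2^\cont$ Bernstein sets whose spaces of remote points are pairwise non-homeomorphic.
\end{thm}
\begin{proof}
The usual transfinite construction gives three pairwise disjoint Bernstein sets $B_0$, $B_1$ and $B_2$, each of size $\cont$. Every set $B_0\cup A$ with $A\subset B_1$ is Bernstein, so there are $2^\cont$ Bernstein sets.

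Let $X$ be one of them. The space $EX$ is separable, because it maps irreducibly onto a separable space. So there are at most $\cont$ maps from $EX$ to $\cs$, and hence at most $\cont$ subspaces of $\cs$ are coabsolute with $X$. It follows that there are $2^\cont$ pairwise non-coabsolute Bernstein sets. Each is dense and has dense complement, so it is nowhere locally compact. Now apply Corollary \ref{nowhere}.
\end{proof}

We end by recording exactly what remains of the general problem.

\begin{coro}
The following are equivalent.
\begin{itemize}
\item[$(a)$] For all metrizable $X$ and $Y$, the spaces $\R{X}$ and $\R{Y}$ are homeomorphic if and only if $X\oplus K$ and $Y\oplus K$ are coabsolute.
\item[$(b)$] $\omega^\ast$ and $\omega_1^\ast$ are not homeomorphic.
\end{itemize}
\end{coro}
\begin{proof}
That $(b)$ implies $(a)$ is part of Theorem \ref{main}. For the converse, note that $\R{\omega}=\omega^\ast$ and $\R{\omega_1}=\omega_1^\ast$. The spaces $\omega\oplus K$ and $\omega_1\oplus K$ are not coabsolute, since they have different numbers of isolated points.
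\end{proof}

\end{document}
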